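\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\curl}{curl}

\title{A Short Proof of the Decay of the Kinetic Energy\\ in a Rigid Body--Liquid Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{1}

\begin{abstract}
Galdi and Maremonti proved that, for small data, the kinetic energy of a rigid body and of the surrounding Navier--Stokes liquid tends to zero, at an algebraic rate if the initial velocity is in $L^q$, $1<q<2$. We obtain both statements from the energy equation and one explicit test function, with no estimate of the pressure and no auxiliary boundary value problem. The proof applies to global strong solutions of any size and includes $q=1$. Iterating it triples the exponent of decay.
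\end{abstract}

\section*{Introduction}

Consider a rigid body $\mathscr B$ of arbitrary shape, with mass $m$ and inertia tensor $\mathsf I$, that moves freely through a viscous incompressible liquid of unit density occupying $\Omega=\R^3\setminus\mathscr B$. If $v$ is the velocity of the liquid and $\xi,\omega$ are the translational and angular velocities of the body, the system has kinetic energy
\[
E(t):=\tfrac12\Big\{\int_\Omega|v(t)|^2+m|\xi(t)|^2+\omega(t)\cdot\mathsf I\cdot\omega(t)\Big\}.
\]
We are concerned with whether, and how fast, viscosity uses up this energy.

Convergence to rest for small data was shown in \cite{EMT} for a ball, and in \cite{Ga,MT} for a general body, in norms that do not control $E$. For a general body with fixed center of mass, $E(t)\to0$ was proved in \cite{GaK} under a weighted assumption on the initial velocity $v_0$. The free body was then treated by Galdi and Maremonti \cite[Theorems 1 and 2]{GM}. For the small solutions of \cite{Ga} they proved that $E(t)\to0$ and that, when $v_0\in L^q$ with $1<q<2$,
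\[
\|v(t)\|_2+|\xi(t)|+|\omega(t)|\le (C+\|v_0\|_q)\,(1+t)^{-\frac{2-q}{4q}}.
\]
More recently, Maremonti and Palma \cite{MP} obtained the same exponent, for $\frac32<q<2$, for a weak solution that they construct from data with $|x|\n v_0\in L^2$ and integrable vorticity.

In \cite{GM} the rate comes from a bound on the growth of $\|v(t)\|_q$. That bound needs summability estimates for the pressure and for its gradient, and global-in-time control of the second derivatives of $v$. The case $v_0\in L^2$ takes a second argument: a sequence of auxiliary nonlinear exterior problems is solved, and their solutions are shown to decay and to converge to $v$ uniformly in time.

Our purpose is to prove both theorems without any of these steps. We extend the velocity to a field $u$ on $\R^3$. By the energy equation, it suffices to control at time $t$ the frequencies of $u$ below $t^{-1/2}$. A test field with such frequencies and unit $L^2$-norm is pointwise of size at most $t^{-3/4}$. Cutting it off near the body therefore costs only about
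\[
t^{-3/4}\int_0^t\|\n u\|_2\,ds\le C\,t^{-1/4},
\]
and after the cut-off neither the pressure nor the force on the body appears. This is enough, because $\frac{2-q}{4q}\le\frac14$.

The ingredients are known. The reduction to low frequencies is Schonbek's Fourier splitting \cite{Sc}; see also Wiegner \cite{Wi}. Estimating low frequencies by testing with a backward linear flow is an idea found in Masuda \cite{Mas} and in \cite{ORS}. Cutting off a vector potential normalized to vanish at the center of the moving body is the device used by He and Iftimie \cite{HI} for the limit of a shrinking body. Our contribution is to combine them for the present problem.

Section 2 contains the equations, two standard identities, and the one estimate on which the proof rests, Proposition \ref{low}. In Section 3 we deduce the results of \cite{GM} (Theorems \ref{Lq} and \ref{L2}) and, as a supplement, a faster rate (Theorem \ref{fast}).

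\section{Governing Equations and Preliminary Results}

Let $\mathscr B$ be the closure of a bounded domain, let $\Omega$ be of class $C^2$, and let $m>0$ and $\mathsf I$ be symmetric and positive definite. As in \cite{GM}, the viscosity equals $1$. In a frame attached to $\mathscr B$, with origin at the center of mass, the motion is governed by
\begin{equation}\label{NS}
\begin{aligned}
&v_t+(v-V)\cdot\n v+\omega\times v=\n\cdot\mathbb T,\qquad \n\cdot v=0&&\text{in }(0,\infty)\times\Omega,\\
&v=V:=\xi+\omega\times x&&\text{on }(0,\infty)\times\partial\Omega,\\
&m\dot\xi+m\,\omega\times\xi=-\int_{\partial\Omega}\mathbb T\cdot n,\\
&\mathsf I\cdot\dot\omega+\omega\times(\mathsf I\cdot\omega)=-\int_{\partial\Omega}x\times\mathbb T\cdot n,
\end{aligned}
\end{equation}
with initial data $(v_0,\xi_0,\omega_0)$. Here $\mathbb T=2\mathbb D(v)-\pi\mathbb I$, $\mathbb D(v)$ is the symmetric part of $\n v$, $\pi$ is the pressure, and $n$ is the outer normal to $\Omega$. We write $B_\rho=\{|x|<\rho\}$ and $\Omega_\rho=\Omega\cap B_\rho$. The norm $\|\cdot\|_q$ is taken over the domain of the function, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^3)$.

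By a \emph{global strong solution} we mean a solution of \eqref{NS} such that, for all finite $T$ and all large $\rho$,
\begin{equation}\label{class}
\begin{gathered}
v\in L^\infty(0,T;W^{1,2}(\Omega))\cap C([0,T];W^{1,2}(\Omega_\rho)),\qquad \xi,\omega\in W^{1,2}(0,T),\\
\n^2v,\ \n\pi\in L^2(0,T;L^2(\Omega)),\qquad v_t,\ \pi\in L^2(0,T;L^2(\Omega_\rho)).
\end{gathered}
\end{equation}
By \cite[Theorem 2.1]{Ga}, such a solution exists if $v_0\in W^{1,2}(\Omega)$ is solenoidal, $v_0=\xi_0+\omega_0\times x$ on $\partial\Omega$, and $\|v_0\|_{W^{1,2}}+|\xi_0|+|\omega_0|$ is small. These are the solutions considered in \cite{GM}.

From now on we fix an arbitrary global strong solution. The properties \eqref{class} serve only to justify the two identities below. \emph{The letter $C$ stands for constants that depend only on the body (that is, on $\Omega,m,\mathsf I$) and on an upper bound for $E(0)$. They do not depend on $q$ or $t$.} We also fix $R$ with $\mathscr B\subset B_{R/2}$, and a radial $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ on $B_R$.

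It is convenient to return to the inertial frame. Define the rotation $Q(t)$ and the position $h(t)$ of the center of mass by
\[
\dot Qx=Q(\omega\times x),\quad Q(0)=\mathbb I,\qquad \dot h=Q\xi,\quad h(0)=0.
\]
Both are of class $C^1$. Extend $v$ by $V$ inside $\mathscr B$ and set
\[
u(t,y):=Q(t)v(t,x),\qquad p(t,y):=\pi(t,x),\qquad y=h(t)+Q(t)x,\qquad u_0:=u(0).
\]
By the boundary condition, $u(t)$ is a solenoidal field in $W^{1,2}(\R^3)$. The chain rule gives $u_t+(QV)\cdot\n u=Q(v_t+\omega\times v)$, so that
\begin{equation}\label{inertial}
u_t+u\cdot\n u=\Delta u-\n p\qquad\text{for }|y-h(t)|>R/2.
\end{equation}
Since $(\xi,\omega)\mapsto\|V\|_{L^2(\mathscr B)}$ is a norm on $\R^6$, there is $\kappa\ge1$, depending only on the body, with
\begin{equation}\label{equiv}
\kappa^{-1}\|u(t)\|_2^2\le E(t)\le\kappa\|u(t)\|_2^2 .
\end{equation}

The first identity is the usual energy equation (see \cite[Lemma 3.3]{Ga}). We include its proof for completeness.

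\begin{lemma}\label{energy}
For all $t\ge0$,
\begin{equation}\label{en}
E(t)+\int_0^t\|\n u\|_2^2\,ds=E(0).
\end{equation}
In particular, $\|u(t)\|_2+|\dot h(t)|\le C$.
\end{lemma}

\begin{proof}
Multiply \eqref{NS}$_1$ by $\chi_jv$, where $\chi_j=\chi(\cdot/j)$, and integrate by parts. The equations of the body and the relation $(\omega\times x)\cdot\n\chi_j=0$ give
\begin{multline*}
\frac12\frac d{dt}\Big\{\int_\Omega\chi_j|v|^2+m|\xi|^2+\omega\cdot\mathsf I\cdot\omega\Big\}+2\int_\Omega\chi_j|\mathbb D(v)|^2\\
=\int_\Omega\n\chi_j\cdot\Big[\tfrac12|v|^2(v-\xi)-2\mathbb D(v)\cdot v+\pi v\Big].
\end{multline*}
The first two terms on the right are $O(1/j)$ in $L^1(0,t)$. In the third we may subtract from $\pi$ its mean over the shell $A_j=B_{2jR}\setminus B_{jR}$, because $\int_\Omega v\cdot\n\chi_j=\int_{\partial\Omega}V\cdot n=0$. By Poincar\'e's inequality, this term is bounded by $C\|\n\pi\|_{L^2(A_j)}\|v\|_2$, which also tends to $0$ in $L^1(0,t)$. Now integrate in time, let $j\to\infty$, and use $2\|\mathbb D(v)\|_{L^2(\Omega)}^2=2\|\mathbb D(u)\|_2^2=\|\n u\|_2^2$.
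\end{proof}

The second identity is the weak form of \eqref{inertial}.

\begin{lemma}\label{weak}
Let $\Phi\in C^1([0,t];W^{2,2}(\R^3))$ be solenoidal, with $\Phi(s,y)=0$ for $|y-h(s)|\le R$. Then
\begin{equation}\label{wf}
(u(t),\Phi(t))=(u_0,\Phi(0))+\int_0^t(u,\Phi_s+\Delta\Phi+u\cdot\n\Phi)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{class} and Sobolev embedding, $u\cdot\n u$, $\Delta u$ and $\n p$ are square integrable over the region $0<s<t$, $|y-h(s)|>R/2$. By \eqref{inertial}, so is $u_s$. We may therefore multiply \eqref{inertial} by $\Phi$ and integrate by parts. The pressure drops out: with $\zeta=1-\chi(2(y-h))$ we have $(\n p,\Phi)=(\n(\zeta p),\Phi)=0$, since gradients and solenoidal fields are orthogonal in $L^2(\R^3)$.
\end{proof}

We come to the main estimate. Let $P_t$ be the orthogonal projection of $L^2(\R^3)$ onto the fields whose Fourier transform is supported in the ball
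\[
|k|\le\lambda(t):=\Big(\frac{2\kappa}{1+t}\Big)^{1/2},
\]
and put
\[
N(t):=1+\int_0^t\Big(\|\n u(s)\|_2+(1+s)^{-1/2}\|u(s)\|_2\Big)\,ds .
\]
Lemma \ref{energy} and the Schwarz inequality show that
\begin{equation}\label{N}
N(t)\le C(1+t)^{1/2}.
\end{equation}

\begin{prop}\label{low}
For all $t\ge0$,
\[
\|P_tu(t)\|_2\le\|P_tu_0\|_2+C(1+t)^{-3/4}N(t).
\]
\end{prop}

\begin{proof}
Fix $t>0$ with $P_tu(t)\ne0$ and write $\lambda=\lambda(t)$. Using the heat semigroup of $\R^3$, set
\[
\phi(s):=e^{(t-s)\Delta}\,\frac{P_tu(t)}{\|P_tu(t)\|_2},\qquad 0\le s\le t .
\]
This field is solenoidal, and it satisfies $\phi_s+\Delta\phi=0$, $P_t\phi=\phi$ and $\|\phi\|_2\le1$. By Fourier inversion and the Schwarz inequality,
\begin{equation}\label{phi}
\|\n^j\phi(s)\|_\infty\le C\lambda^{j+3/2}\le C\lambda^{3/2},\qquad j=0,1,2,3 .
\end{equation}

To remove $\phi$ near the body, write $z=y-h(s)$ and define
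\[
r(s,y):=\curl_z\Big[\chi(z)\int_0^1\theta\,\phi\big(s,h(s)+\theta z\big)\times z\,d\theta\Big].
\]
Then $r$ is solenoidal and vanishes for $|z|\ge2R$. Moreover $r=\phi$ for $|z|\le R$, because every smooth solenoidal field $f$ satisfies $\curl_z[\theta f(\theta z)\times z]=\partial_\theta[\theta^2f(\theta z)]$. Differentiating the formula for $r$, and using \eqref{phi}, $\phi_s=-\Delta\phi$ and $|\dot h|\le C$, we find
\begin{equation}\label{r}
|r|+|\n r|+|\Delta r|+|r_s|\le C\lambda^{3/2}.
\end{equation}

Lemma \ref{weak} applies to $\Phi=\phi-r$ and gives
\[
\|P_tu(t)\|_2=(u_0,\phi(0))+(u,r)\Big|_0^t+\int_0^t(u,u\cdot\n\phi)\,ds-\int_0^t(u,r_s+\Delta r+u\cdot\n r)\,ds .
\]
The first term on the right is at most $\|P_tu_0\|_2$. For the others, recall that $\|u\|_2\le C$, that $\lambda\le\lambda(s)$, and that $r(s)$ is supported in a ball of radius $2R$. Thus \eqref{phi}, \eqref{r} and Sobolev's inequality in $\R^3$ yield
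\begin{align*}
|(u,r)|&\le C\lambda^{3/2},\\
|(u,u\cdot\n\phi)|&\le C\lambda^{5/2}\|u\|_2^2\le C\lambda^{3/2}(1+s)^{-1/2}\|u\|_2,\\
|(u,r_s+\Delta r+u\cdot\n r)|&\le\|u\|_6\big(\|r_s+\Delta r\|_{6/5}+\|u\|_2\|\n r\|_3\big)\le C\lambda^{3/2}\|\n u\|_2 .
\end{align*}
Together these terms contribute at most $C\lambda^{3/2}N(t)$, which is the claim.
\end{proof}

\section{Main Results}

By \eqref{equiv} and Plancherel's theorem,
\[
E\le\kappa\|P_tu\|_2^2+\kappa\lambda(t)^{-2}\|\n u\|_2^2=\kappa\|P_tu\|_2^2+\tfrac12(1+t)\|\n u\|_2^2 .
\]
Since $E'=-\|\n u\|_2^2$, this says that $\big((1+t)^2E\big)'\le2\kappa(1+t)\|P_tu\|_2^2$. We insert Proposition \ref{low} and integrate. As $N$ is nondecreasing and $N\ge1$, we obtain
\begin{equation}\label{main}
E(t)\le\frac C{(1+t)^2}\int_0^t(1+s)\|P_su_0\|_2^2\,ds+\frac{C\,N(t)^2}{(1+t)^{3/2}} .
\end{equation}
By \eqref{N}, \emph{the last term is at most $C(1+t)^{-1/2}$.} The other term involves only the initial data.

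\subsection{Data in $L^q(\Omega)$, $1\le q<2$}

\begin{theorem}\label{Lq}
Every global strong solution with $v_0\in L^q(\Omega)$, $1\le q<2$, satisfies
\[
\|v(t)\|_{L^2(\Omega)}+|\xi(t)|+|\omega(t)|\le\frac{C+\|v_0\|_q}{(1+t)^{\frac{2-q}{4q}}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Put $\sigma=\frac{2-q}{4q}\in(0,\frac14]$ and $M=1+\|v_0\|_q$, so that $\|u_0\|_q\le CM$. By the H\"older and Hausdorff--Young inequalities,
\begin{equation}\label{data}
\|P_su_0\|_2\le C\lambda(s)^{3(\frac1q-\frac12)}\|u_0\|_q\le CM(1+s)^{-3\sigma}.
\end{equation}
Since also $\|P_su_0\|_2\le C$, we have $\|P_su_0\|_2\le C\|P_su_0\|_2^{1/3}\le CM^{1/3}(1+s)^{-\sigma}$. As $2\sigma\le\frac12$, \eqref{main} gives $E(t)\le CM^{2/3}(1+t)^{-2\sigma}$. The quantity to be estimated is therefore at most $CM^{1/3}(1+t)^{-\sigma}$, and $CM^{1/3}\le M+C^{3/2}$ by Young's inequality.
\end{proof}

\subsection{Data in $L^2(\Omega)$}

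\begin{theorem}\label{L2}
Every global strong solution satisfies $\lim_{t\to\infty}E(t)=0$. In particular, $\|v(t)\|_{L^2(\Omega)}\to0$.
\end{theorem}

\begin{proof}
Since $u_0\in L^2(\R^3)$ and $\lambda(s)\to0$, we have $\|P_su_0\|_2\to0$ as $s\to\infty$. Hence both terms on the right of \eqref{main} tend to $0$.
\end{proof}

\subsection{A faster rate}

The results of \cite{GM} are now proved. If we use \eqref{data} in full and feed the decay back into $N$, in the manner customary in Fourier splitting \cite{Sc,Wi}, then \eqref{main} gives the $L^q$--$L^2$ rate of the heat equation.

\begin{theorem}\label{fast}
Under the assumptions of Theorem \ref{Lq},
\[
\|v(t)\|_{L^2(\Omega)}+|\xi(t)|+|\omega(t)|\le C(1+\|v_0\|_q)\,(1+t)^{-\frac32(\frac1q-\frac12)}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
With $\sigma$ and $M$ as above, we must prove
\begin{equation}\label{gamma}
E(t)\le CM^2(1+t)^{-\gamma}\qquad\text{for all }t\ge0
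\end{equation}
with $\gamma=6\sigma$. Note that $6\sigma\le\frac32$. Lemma \ref{energy} and the Schwarz inequality give, for $j=0,1,\dots$,
\begin{equation}\label{dyadic}
N(2^{j+1}-1)-N(2^j-1)\le C\,2^{j/2}E(2^j-1)^{1/2}.
\end{equation}
Suppose that \eqref{gamma} holds for some $\gamma\in\{0,\frac12,\frac34,\frac54\}$. Summing \eqref{dyadic} over $2^j\le1+t$, we get $N(t)^2\le CM^2(1+t)^{\max\{1-\gamma,0\}}$. By \eqref{main} and \eqref{data}, the bound \eqref{gamma} then holds with the exponent $\min\{6\sigma,\gamma+\frac12\}$, and hence with every smaller one. It holds for $\gamma=0$ by Lemma \ref{energy}. We apply this step to the four listed values in turn, and stop as soon as the minimum equals $6\sigma$.
\end{proof}

\begin{rem}
If $q<\frac65$, then $6\sigma>1$, and \eqref{dyadic} shows that $N$ is bounded. Since $|\xi|+|\omega|\le C\|u\|_6\le C\|\n u\|_2$, the center of mass describes a path of finite length. Results of this kind for small data are due to \cite{EMT,MT}.
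\end{rem}

\end{document}
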